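\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,xspace}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\tdlcsc}{t.d.l.c.s.c.\@\xspace}
\newcommand{\lcsc}{l.c.s.c.\@\xspace}
\newcommand{\defbold}{\textbf}
\newcommand{\normal}{\trianglelefteq}
\newcommand{\inv}{^{-1}}
\newcommand{\triv}{\{1\}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\grp}[1]{\langle #1 \rangle}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}

\title[Iterated chief factors and composition series]{Iterated chief factors and composition series in locally compact groups}
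\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \textit{Dense normal subgroups and chief factors in locally compact groups}, Reid and Wesolek ask whether the process of repeatedly passing to robust chief factors must halt. We show that it need not halt, even for elementary groups: some compactly generated elementary group has a chief factor $Q$ of stacking type whose robust chief factors are all isomorphic to $Q$. The decomposition rank of $Q$ is $\omega^\omega+1$, and we prove that the process halts at every smaller rank. The same ordinal is the least rank above $2$ of a topologically simple group.

We then show that the decomposition into simple groups can be completed transfinitely. Every second countable locally compact group has a composition series, and we determine exactly which topologically simple factors are independent of the series: those which are connected or have rank greater than $2$.
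\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Two rounds of refinement take a finite group apart. The first produces a chief series, and the second splits each chief factor into simple groups. For compactly generated locally compact groups, the first round is carried out by Reid and Wesolek in \cite{RW_EC}, building on work of Caprace and Monod \cite{CM}. The second round is the subject of \cite{RW}. There, six of the seven types of chief factor are reduced to compact, discrete, and topologically simple groups. A factor of the seventh type, which is of stacking type and has large decomposition rank, requires a further round. Whether finitely many rounds suffice is the main problem left open in \cite{RW}.

The present article solves this problem. Finitely many rounds do not suffice, and we find the exact rank at which they first fail to. We go on to show that countably many rounds always suffice and that the large simple groups so obtained are invariants of the group.

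Throughout, \lcsc stands for ``locally compact second countable,'' and \tdlcsc for ``totally disconnected \lcsc'' The decomposition rank of a \tdlcsc group $G$ is written $\xi(G)$. It is a countable successor ordinal if $G$ is elementary in the sense of \cite{W}, and it is $\omega_1$ otherwise.

\subsection{Iterated chief factors}
The problem is posed in \cite[Question~8.25]{RW} in terms of the following procedure. Begin with a topologically characteristically simple \lcsc group $G_0$. The procedure halts at $G_i$ when $G_i$ is abelian, is of semisimple type, or is totally disconnected with $\xi(G_i)\le\omega+1$. In any other case, one chooses a robust chief factor $G_{i+1}$ of $G_i$. Reid and Wesolek ask whether the procedure always halts, and whether it at least does so for elementary $G_0$. Both answers are negative, and no choice of factors helps.

\begin{thm}[See Theorem~\ref{thm:counterexample}]\label{intro:counterexample}
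There is a compactly generated elementary \tdlcsc group with a chief factor $Q$ such that
\begin{enumerate}[(1)]
\item $Q$ is of stacking type, and $\xi(Q)=\omega^\omega+1$;
\item $Q$ has robust chief factors, and each of them is isomorphic to $Q$.
\end{enumerate}
\end{thm}

The rank of this example is the least possible, because at smaller ranks each step of the procedure loses a power of $\omega$.

\begin{thm}[See Theorem~\ref{thm:descent}]\label{intro:descent}
Let $G$ be a \tdlcsc group and $n\ge0$ an integer. If $\xi(G)\le\omega^{n+1}+1$, then every chief factor of $G$ has rank at most $\omega^n+1$. In particular, the procedure halts whenever $\xi(G_0)<\omega^\omega+1$.
\end{thm}

\subsection{Topologically simple groups}
The familiar elementary topologically simple groups have rank $2$; see \cite[Section~2.2]{CW}. It is left open after \cite[Theorem~8.21]{RW} whether there are any of rank greater than $\omega+1$. They exist, but only on the far side of a large gap.

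\begin{thm}[See Corollary~\ref{cor:gap} and Theorem~\ref{thm:simple}]\label{intro:gap}
A topologically simple \tdlcsc group has rank $2$ or rank at least $\omega^\omega+1$. The rank $\omega^\omega+1$ occurs.
\end{thm}

\begin{defn}
A topologically simple \lcsc group is \defbold{essential} if it is connected or it is totally disconnected with rank greater than $2$.
\end{defn}

Every non-discrete compactly generated topologically simple \lcsc group is essential. The inessential ones are increasing unions of open compact-by-discrete subgroups.

\subsection{Composition series}
In view of Theorem~\ref{intro:counterexample}, a decomposition into simple groups has to be transfinite. We start from $\triv\le G$, insert closed normal subgroups into the factors, and repeat, completing the chain at limit stages. A chain so obtained is a \defbold{composition series} if all its factors are topologically simple; see Definition~\ref{def:series}.

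A group $H$ is a \defbold{normal compression} of $G$ if there is a continuous injective homomorphism $G\to H$ whose image is dense and normal. We call two topologically simple \lcsc groups \defbold{similar} if they are normal compressions of a common topologically simple \lcsc group.

\begin{thm}[See Proposition~\ref{prop:existence}, Theorem~\ref{thm:JH}, and Proposition~\ref{prop:sharp}]\label{intro:JH}\
\begin{enumerate}[(1)]
\item Every \lcsc group has a composition series built in countably many stages.
\item Given two composition series of an \lcsc group, there is a bijection between their essential factors under which corresponding factors are similar.
\item For every inessential topologically simple \lcsc group $S$, some \tdlcsc group has one composition series with $S$ as a factor and another with no factor similar to $S$.
\end{enumerate}
\end{thm}

Claim (3) shows that claim (2) cannot come from a formal refinement argument; it rests on finiteness properties of locally compact groups. Jordan--H\"older theorems are known for essentially chief series \cite{RW_EC}, for profinite groups \cite{ALM,BN}, and for contraction groups \cite{GW}. Theorem~\ref{intro:JH} assumes neither compact generation nor the existence of a finite series.

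Our proof adapts an idea of Wielandt \cite{Wi} from finite group theory: a non-abelian composition factor is represented by a subnormal subgroup with a unique maximal normal subgroup. Our representatives, called atoms, need not be subnormal, and they can lie arbitrarily deep in the group.

\begin{thm}[See Theorem~\ref{thm:defect}]
For each countable ordinal $\alpha$, there is a compactly generated \tdlcsc group with no composition series built in fewer than $\alpha$ stages.
\end{thm}

\section{Preliminaries}

\subsection{Notations and definitions}
Topological groups are Hausdorff, and $\simeq$ denotes isomorphism of topological groups. We write $G^\circ$ for the identity component and put $[a,b]:=aba\inv b\inv$. Topologically simple groups are non-trivial by convention. A \defbold{chief factor} of $G$ is a quotient $K/L$ of closed normal subgroups $L<K$ with no closed normal subgroup of $G$ strictly between them. A family of subgroups is \defbold{filtering} if any two members contain a common member, and it is \defbold{directed} if any two lie in a common member.

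For $C$ a compact open subgroup of $D$ and $J$ a countable set, the \defbold{local direct product} $\bigoplus_J(D,C)$ consists of the elements of $D^J$ with almost all coordinates in $C$. It is topologized so that $C^J$ is a compact open subgroup.

\subsection{Generalities on locally compact groups}
Continuous surjective homomorphisms between \lcsc groups are open. By the Gleason--Yamabe theorem \cite[Theorem~4.6]{MZ}, an almost connected locally compact group has arbitrarily small compact normal subgroups with Lie quotient. A connected topologically simple locally compact group is thus a non-abelian Lie group, and it is abstractly simple. We use these facts without comment.

\begin{thm}[{\cite[Theorem~3.3]{RW_EC}}]\label{thm:chain}
Let $G$ be a compactly generated locally compact group.
\begin{enumerate}[(1)]
\item If $\mc F$ is a filtering family of closed normal subgroups with trivial intersection, then some $N\in\mc F$ has a compact relatively open subgroup that is normal in $G$.
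\item If $\mc D$ is a directed family of closed normal subgroups with dense union, then $G/N$ has a compact open normal subgroup for some $N\in\mc D$.
\end{enumerate}
\end{thm}

\begin{prop}[See {\cite[Proposition~2.2]{RW}}]\label{prop:generation}
Let $G$ be a compactly generated \tdlcsc group, $V$ a compact open subgroup, and $Z$ a dense subgroup. Then $G=\grp{B}V$ for some finite $B\subseteq Z$.
\end{prop}

\subsection{The decomposition rank}
An \defbold{exhaustion} of an \lcsc group $G$ is an increasing sequence $(O_i)_{i\in\Nb}$ of compactly generated open subgroups with union $G$. Write $\Res(G)$ for the intersection of the open normal subgroups. The rank of an elementary group is given by $\xi(\triv)=1$ and, for $G\neq\triv$, by
\[
\xi(G)=\sup_{i\in\Nb}\xi(\Res(O_i))+1 .
\]

\begin{prop}[See {\cite{W}} and {\cite[Sections~3 and~5.2]{RW}}]\label{prop:rank}
Let $G$ and $H$ be \tdlcsc groups, $N\normal G$ closed, and $\alpha,\beta$ countable ordinals.
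\begin{enumerate}[(1)]
\item If $H$ injects continuously into $G$ or is a quotient of $G$, then $\xi(H)\le\xi(G)$.
\item If $\xi(N)\le\alpha+1$ and $\xi(G/N)\le\beta+1$, then $\xi(G)\le\alpha+\beta+1$.
\item If $G$ is the closure of a directed union of closed subgroups, each with open normalizer and rank at most $\alpha+1$, then $\xi(G)\le\alpha+1$.
\item If $N$ is cocompact, then $\xi(G)\le\max\{2,\xi(N)\}$.
\item If $H$ is a normal compression of $G$, then $\xi(H)=\xi(G)$.
\item $\xi(G\times H)=\max\{\xi(G),\xi(H)\}$.
\item If $G$ is compactly generated and $\xi(G)\le\alpha+1$ with $\alpha$ a non-zero limit ordinal, then $\xi(G)<\alpha$.
\item $\xi(G)\le2$ if and only if every compactly generated open subgroup has a basis at $1$ of compact open normal subgroups. This holds when $G$ is compact or has a countable dense normal subgroup.
\end{enumerate}
\end{prop}

Claims (1)--(3) will often be used silently. Let $\Res_\alpha(G)$ be the intersection of the closed $N\normal G$ with $\xi(G/N)\le\alpha$.

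\begin{prop}[{\cite[Section~3.4]{RW}}]\label{prop:residual}
Let $G$ be a \tdlcsc group with exhaustion $(O_i)_{i\in\Nb}$ and let $\alpha\ge2$ be a countable successor ordinal. Then
\[
\xi(G/\Res_\alpha(G))\le\alpha,\quad \Res_\alpha(G)=\ol{\textstyle\bigcup_i\Res_\alpha(O_i)},\quad\text{and}\quad \Res_2(O_i)=\Res(O_i).
\]
\end{prop}

\subsection{Chief factors}
The following notions are needed only to match Theorem~\ref{thm:counterexample} with the question of Reid and Wesolek. Two non-abelian chief factors of an \lcsc group are \defbold{associated} if they have the same centralizer; see \cite[Proposition~6.8]{RW_P}. An \lcsc group is \defbold{quasi-discrete} if it has a countable dense normal subgroup. A non-abelian chief factor is \defbold{robust} if no chief factor associated to it is compact or quasi-discrete. For the definitions of semisimple type and stacking type, we refer to \cite{RW}; claim (3) below is all that we use about them.

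\begin{prop}\label{prop:blocks}
Let $G$ be a \tdlcsc group and $K/L$ a non-abelian chief factor with centralizer $Z$.
\begin{enumerate}[(1)]
\item $G/Z$ has a least non-trivial closed normal subgroup, and this is a chief factor of $G$ associated to $K/L$. \textup{(\cite[Proposition~7.4]{RW_P})}
\item Chief factors associated to $K/L$ have the same rank as $K/L$. \textup{(\cite[Section~7.2]{RW})}
\item If $\xi(K/L)>\omega+1$ and $K/L$ has no topologically simple closed normal subgroup, then $K/L$ is of stacking type and not of semisimple type. \textup{(\cite[Theorems~8.20 and~8.21]{RW})}
\end{enumerate}
\end{prop}

\section{The rank of a chief factor}

For an integer $n\ge0$ and a \tdlcsc group $G$, set $R_n(G):=\Res_{\omega^n+1}(G)$. In particular, $R_0=\Res_2$. We write $R_n^k$ for the $k$-th iterate of $R_n$. The extension formula gives
\begin{equation}\label{eq:iterate}
\xi(G/R_n^k(G))\le\omega^nk+1 .
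\end{equation}

\begin{lem}\label{lem:R_monotone}
If $H$ is a closed subgroup of a \tdlcsc group $G$, then $R_n(H)\le R_n(G)$. Equality holds if $H$ is normal and cocompact.
\end{lem}

\begin{proof}
The group $H/(H\cap R_n(G))$ injects continuously into $G/R_n(G)$, which gives the inclusion. If $H$ is normal and cocompact, then $R_n(H)\normal G$, and $\xi(G/R_n(H))\le\omega^n+1$ by Proposition~\ref{prop:rank}(4).
\end{proof}

\begin{lem}\label{lem:peeling}
Let $G$ be a \tdlcsc group and $\gamma$ a countable ordinal. If $\xi(G)\le\gamma+\omega^nk+1$, then $\xi(R_n^k(G))\le\gamma+1$.
\end{lem}

\begin{proof}
We argue by induction on $n$, for all $G$, $\gamma$, and $k$. For each $n$, it is enough to treat $k=1$. In view of Propositions~\ref{prop:residual} and~\ref{prop:rank}(3), we need only show that $\xi(R_n(O))\le\gamma+1$ for each compactly generated open $O\le G$.

For $n=0$, this is the definition of the rank, since $R_0(O)=\Res(O)$. Suppose that $n>0$. Proposition~\ref{prop:rank}(7) gives $\xi(O)<\gamma+\omega^n$, so $\xi(O)\le\gamma+\omega^{n-1}m+1$ for some integer $m$. The induction hypothesis implies that $\xi(R_{n-1}^m(O))\le\gamma+1$, and \eqref{eq:iterate} implies that $R_n(O)\le R_{n-1}^m(O)$.
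\end{proof}

The idea of the next proof is that finitely many conjugates of $R_n(O)$ generate a cocompact part of $O$. A single compactly generated subgroup then contains a non-trivial group which $R_n$ does not shrink.

\begin{thm}\label{thm:descent}
Let $G$ be a \tdlcsc group and $n\ge0$ an integer. If $\xi(G)\le\omega^{n+1}+1$, then every chief factor of $G$ has rank at most $\omega^n+1$.
\end{thm}

\begin{proof}
Passing to a quotient, we may assume that the chief factor is a minimal non-trivial closed normal subgroup $M$. Suppose for contradiction that $\xi(M)>\omega^n+1$. By Proposition~\ref{prop:residual}, some compactly generated open subgroup $O$ of $M$ has $R:=R_n(O)\neq\triv$. The $G$-conjugates of $R$ generate a dense subgroup $Z$ of $M$, and $Z\cap O$ is dense in $O$. Proposition~\ref{prop:generation} supplies a finite $B\subseteq Z\cap O$ and a compact open $V\le O$ with $O=\grp{B}V$.

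Take $g_1,\dots,g_r\in G$ such that $B$ lies in the group generated by the $g_jRg_j\inv$. Let $H$ be a compactly generated open subgroup of $G$ containing $O$ and $g_1,\dots,g_r$, and let $N$ be the least closed normal subgroup of $H$ containing $R$. Since $B\subseteq N$, the normal subgroup $N\cap O$ of $O$ is cocompact. Lemma~\ref{lem:R_monotone} now gives
\[
R=R_n(O)=R_n(N\cap O)\le R_n(N).
\]
The group $R_n(N)$ is closed and normal in $H$, hence $R_n(N)=N$.

On the other hand, $\xi(N)\le\xi(H)<\omega^{n+1}$ by Proposition~\ref{prop:rank}(7). Thus $\xi(N)\le\omega^nk+1$ for some $k$, and Lemma~\ref{lem:peeling} shows that $N=R_n^k(N)$ is trivial. This is absurd, as $R\le N$.
\end{proof}

\begin{cor}\label{cor:gap}
Let $G_0,G_1,\dots$ be \tdlcsc groups such that each $G_{i+1}$ is isomorphic to a chief factor of $G_i$. If $\xi(G_0)\le\omega^n+1$, then $\xi(G_n)=2$. In particular, a topologically simple \tdlcsc group has rank $2$ or rank at least $\omega^\omega+1$.
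\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:descent} $n$ times. For the second claim, a topologically simple group is a chief factor of itself, and $\omega^\omega$ is not a rank.
\end{proof}

\section{Composition series}

\subsection{Existence}
A closed subgroup $K\le G$ is \defbold{descendant} if there are closed subgroups $(K_\beta)_{\beta\le\delta}$ with $K_0=G$, $K_\delta=K$, $K_{\beta+1}\normal K_\beta$, and $K_\beta=\bigcap_{\gamma<\beta}K_\gamma$ at limit ordinals. The least such $\delta$ is the \defbold{defect} of $K$. Intersecting the sequence with a closed subgroup $M\ge K$ shows that $K$ is descendant in $M$ with no greater defect.

A \defbold{complete chain} in $G$ is a totally ordered set of closed subgroups which contains $\triv$ and $G$ and is stable under intersections and closures of unions. Maximal chains of closed subgroups are complete, so every chain lies in a least complete one. A \defbold{jump} is a pair of consecutive terms $L<K$. A complete chain $\mc C'\supseteq\mc C$ is a \defbold{normal refinement} of a complete chain $\mc C$ if, for each jump $L<K$ of $\mc C$, every $N\in\mc C'$ with $L\le N\le K$ is normal in $K$.

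\begin{defn}\label{def:series}
A \defbold{series} for $G$ \defbold{built in $\delta$ stages} is the last term of a sequence $(\mc C_\beta)_{\beta\le\delta}$ of complete chains such that
\begin{enumerate}[(a)]
\item $\mc C_0=\{\triv,G\}$;
\item $\mc C_{\beta+1}$ is a normal refinement of $\mc C_\beta$;
\item for $\beta$ a limit, $\mc C_\beta$ is the least complete chain containing $\bigcup_{\gamma<\beta}\mc C_\gamma$.
\end{enumerate}
The \defbold{factors} of a series are the quotients $K/L$ at its jumps. A \defbold{composition series} is a series whose factors are topologically simple.
\end{defn}

The next lemma shows in particular that the factors are groups.

\begin{lem}\label{lem:jumps}
Let $(\mc C_\beta)_{\beta\le\delta}$ be as in Definition~\ref{def:series}.
\begin{enumerate}[(1)]
\item For $\beta$ a limit, the jumps of $\mc C_\beta$ are exactly the pairs of distinct groups $L=\ol{\bigcup_{\gamma<\beta}L_\gamma}$ and $K=\bigcap_{\gamma<\beta}K_\gamma$, where the $L_\gamma<K_\gamma$ are nested jumps of the $\mc C_\gamma$.
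\item If $L<K$ is a jump of $\mc C_\delta$, then $L\normal K$, and $K$ is descendant with defect at most $\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Given nested jumps as in (1), the terms of $\mc C_\beta$ which lie in $L$ or contain $K$ form a complete chain containing every $\mc C_\gamma$. This chain is therefore $\mc C_\beta$, so $L<K$ is a jump provided that $L\neq K$. Conversely, completeness ensures that a jump of $\mc C_\beta$ lies within a unique jump of each earlier chain, and these jumps are nested. This proves (1). Claim (2) follows by induction along the nested jumps surrounding $L<K$.
\end{proof}

Claim (1) below says that no part of a series escapes its factors.

\begin{prop}\label{prop:existence}
Let $G$ be an \lcsc group.
\begin{enumerate}[(1)]
\item A complete chain in $G$ has countably many jumps, and there is a jump between any two distinct terms.
\item Every series for $G$ can be continued to a composition series in countably many further stages.
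\end{enumerate}
\end{prop}

\begin{proof}
Fix a countable basis for $G$. For each jump $L<K$, some basic set meets $K$ but not $L$, and no basic set does so for two jumps. There are thus countably many jumps.

Suppose that $H<K$ are terms with no jump between them. We consider only terms from $H$ to $K$. Each of these other than $K$ is the intersection of the larger terms, and each other than $H$ is the closure of the union of the smaller terms. Take an almost connected open $O\le G$ and a compact $C\normal O$ with $O/C$ a Lie group. The map $\phi(M):=(M\cap O)C/C$ respects intersections and closures of unions of terms, since $C$ is compact and $O$ is open.

Let $M_0$ be the largest term with $\phi(M_0)=\phi(H)$ and suppose that $M_0\ne K$. Choose $M_1>M_0$ with $\dim\phi(M_1)$ least. Then $\phi(M_1)^\circ\le\phi(M)$ for all $M>M_0$, so $\phi(M_0)$ is a proper open subgroup of $\phi(M_1)$. Fix $x\in\phi(M_1)\setminus\phi(M_0)$ and let $M_2$ be the least term with $x\in\phi(M_2)$. The group $\bigcup_{M<M_2}\phi(M)$ is open and dense in $\phi(M_2)$ but omits $x$, which is absurd. Hence $\phi(H)=\phi(K)$. As $C$ can be arbitrarily small, $H\cap O=K\cap O$, so $H$ is open in $K$. The least term containing a given $x\in K\setminus H$ now yields the same contradiction, verifying (1).

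For (2), at each successor stage choose one jump $L<K$ whose factor is not topologically simple and insert one closed $N\normal K$ with $L<N<K$. Record a pair $(B,B')$ of basic sets such that $B$ meets $N$ but not $L$, and $B'$ meets $K$ but not $N$. Every later jump lies below $N$ or above $N$, so the same pair cannot be recorded again. The process thus ends at a countable stage.
\end{proof}

\subsection{Atoms}

\begin{defn}
An \lcsc group $A$ is \defbold{one-headed} if it has a proper closed normal subgroup $A_*$ which contains all proper closed normal subgroups. The topologically simple group $A/A_*$ is the \defbold{head} of $A$. An \defbold{atom} of an \lcsc group $G$ is a one-headed descendant subgroup whose head is essential.
\end{defn}

Note that essential groups are non-abelian. We first attach an atom to each essential factor.

\begin{lem}\label{lem:small_image}
Let $O$ be a compactly generated \lcsc group and $\pi$ a continuous homomorphism from $O$ to a \tdlcsc group. Every filtering family of closed normal subgroups of $O$ with trivial intersection has a member $N$ with $\xi(\ol{\pi(N)})\le3$.
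\end{lem}

\begin{proof}
Theorem~\ref{thm:chain}(1) gives a member $N$ with a compact relatively open normal subgroup $C$. The group $\pi(C)$ is compact, and $\ol{\pi(N)}/\pi(C)$ has a countable dense normal subgroup. Both have rank at most $2$.
\end{proof}

In the totally disconnected case, the next lemma also follows from Corollary~\ref{cor:gap} and the results on minimally covered blocks in \cite[Section~8]{RW}. We give a direct argument.

\begin{lem}\label{lem:least}
Let $K$ be an \lcsc group and $L\normal K$ closed with $S:=K/L$ topologically simple and essential. Then there is a least closed normal subgroup of $K$ not contained in $L$.
\end{lem}

\begin{proof}
Let $\pi:K\to S$ be the projection and $\mc F$ the family of closed normal subgroups not contained in $L$. Members of $\mc F$ have dense image in the non-abelian group $S$, so $[N_1,N_2]\nleq L$ for $N_1,N_2\in\mc F$. The family $\mc F$ is thus filtering. We must show that $\bigcap\mc F\nleq L$.

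Suppose that $S$ is connected. Each $N\in\mc F$ maps onto $S$, and $S$ is not a quotient of $N/N^\circ$. Hence $N^\circ\in\mc F$. Take a compact $C\normal K^\circ$ with Lie quotient and so small that $\pi(C)=\triv$. Choose a connected $N_0\in\mc F$ with $\dim(N_0C/C)$ least. For $N\in\mc F$, we have $(N\cap N_0)^\circ C=N_0C$, so $N_0\le NC$. Compactness of $C$ gives $N_0\le(\bigcap\mc F)C$, and therefore $\bigcap\mc F\nleq L$.

Suppose now that $S$ is totally disconnected and, for contradiction, that $\bigcap\mc F\le L$. Passing to a quotient, we assume that $\bigcap\mc F=\triv$. For a compactly generated open $O\le K$, Lemma~\ref{lem:small_image} supplies $N\in\mc F$ with $\xi(\ol{\pi(N\cap O)})\le3$. The subgroup $\pi(N)\cap\pi(O)$ is dense and normal in the open subgroup $\pi(O)$, and it contains $\pi(N\cap O)$ with countable index. The quotient $\pi(O)/\ol{\pi(N\cap O)}$ therefore has rank at most $2$, so $\xi(\pi(O))\le4$. It follows that $\xi(S)\le4$, contradicting Corollary~\ref{cor:gap}.
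\end{proof}

We denote the subgroup given by Lemma~\ref{lem:least} by $A(K/L)$.

\begin{prop}\label{prop:atom}
For $K$ and $L$ as in Lemma~\ref{lem:least}, the group $A:=A(K/L)$ is an atom of $K$ with $A_*=A\cap L$, and $K/L$ is a normal compression of the head of $A$.
\end{prop}

\begin{proof}
The natural map $A/(A\cap L)\to K/L$ is a normal compression. Let $B\normal A$ be closed with $A\cap L\le B$. As $[L,B]\le A\cap L$, the dense subgroup $AL$ normalizes $B$, so $B\normal K$. Hence $B=A\cap L$ or $B=A$, and $A/(A\cap L)$ is topologically simple. It is also essential: if $K/L$ is connected, then the compression is onto and so is an isomorphism, and otherwise Proposition~\ref{prop:rank}(5) applies.

By Lemma~\ref{lem:least}, there is now a least closed normal subgroup $A'$ of $A$ not contained in $L$. Conjugation by $K$ preserves $A$ and $L$, so $A'\normal K$. We conclude that $A'=A$. In other words, every proper closed normal subgroup of $A$ lies in $A\cap L$.
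\end{proof}

We next show that an atom cannot first appear in the closure of a union. Connected heads require a separate argument.

\begin{lem}\label{lem:connected_head}
An atom $A$ of an \lcsc group $G$ with connected head has an open normalizer.
\end{lem}

\begin{proof}
Let us first observe that if $E\normal B\normal H$ are closed subgroups of an \lcsc group $H$ and $E$ is one-headed with non-abelian head, then $E$ has an open normalizer in $H$. Indeed, fix $a,b\in E$ with $[a,b]\notin E_*$. For $h$ in some symmetric neighborhood of $1$, the element $[a,hbh\inv]$ of $E\cap hEh\inv$ lies outside $E_*$. Since $E\cap hEh\inv\normal E$, we infer that $E\le hEh\inv$, and equality follows by symmetry.

The head of $A$ is not a quotient of $A/A^\circ$, so $A=A^\circ\le G^\circ$. Take a compact $C\normal G^\circ$ with Lie quotient and with $A\nleq C$. The group $E:=AC/C$ is connected and one-headed, with the same head as $A$. The projection to $G^\circ/C$ is closed and respects intersections of chains of closed subgroups, so $E$ is descendant, say via $(K_\beta)$. By dimension, the groups $K_\beta^\circ$ take finitely many values, and no value first appears at a limit ordinal. There is thus a finite subnormal series of closed connected subgroups from $E$ to $G^\circ/C$. Connected groups have no proper open subgroups, so repeated use of the first paragraph shows that $E\normal G^\circ/C$.

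As $C$ can be arbitrarily small, $A\normal G^\circ\normal G$. A last application of the first paragraph completes the proof.
\end{proof}

\begin{prop}\label{prop:union}
Let $M$ be an \lcsc group and $\mc D$ a chain of closed normal subgroups with dense union. Then every atom of $M$ lies in a member of $\mc D$.
\end{prop}

\begin{proof}
Suppose for contradiction that the atom $A$ lies in no member, so that $A\cap N\le A_*$ for all $N\in\mc D$. Let $\pi:A\to S$ be the projection onto the head.

If $S$ is connected, then the normalizer $E$ of $A$ is open by Lemma~\ref{lem:connected_head}. Each $N\cap E$ acts trivially on $S$, since $[N\cap E,A]\le A\cap N$. These subgroups have dense union in $E$, so $A$ acts trivially on $S$. This is absurd, as $S$ is non-abelian.

Suppose that $S$ is totally disconnected and let $H\le M$ be compactly generated and open. Theorem~\ref{thm:chain}(2) gives $N\in\mc D$ and an open $H_0\normal H$ with $H_0/(N\cap H)$ compact. The group
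\[
Y:=(A\cap H_0)/(A\cap H\cap N)
\]
injects continuously into a compact group. A locally compact group which injects continuously into a Lie group is itself a Lie group, so $Y$ has a filtering family of closed normal subgroups with Lie quotients and trivial intersection.

The map $\pi$ induces an open homomorphism $\rho:Y\to S$. For $O\le Y$ compactly generated and open, Lemma~\ref{lem:small_image} supplies a closed $N_1\normal O$ such that $O/N_1$ is a Lie group and $\xi(\ol{\rho(N_1)})\le3$. The quotient $\rho(O)/\ol{\rho(N_1)}$ is a totally disconnected Lie group, so it is discrete, and $\xi(\rho(O))\le4$. We deduce that $\xi(\pi(A\cap H_0))\le4$ and hence that $\xi(\pi(A\cap H))\le5$. Letting $H$ run through an exhaustion of $M$ gives $\xi(S)\le5$, contradicting Corollary~\ref{cor:gap}.
\end{proof}

\subsection{Uniqueness}
The atoms of a group are defined without reference to any series. The next theorem, together with Proposition~\ref{prop:atom}, therefore proves Theorem~\ref{intro:JH}(2).

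\begin{thm}\label{thm:JH}
For any composition series of an \lcsc group $G$, the map $K/L\mapsto A(K/L)$ is a bijection from the essential factors of the series to the atoms of $G$.
\end{thm}

\begin{proof}
Lemma~\ref{lem:jumps} and Proposition~\ref{prop:atom} show that $A(K/L)$ is an atom of $G$. Say that a jump $L<K$ \defbold{carries} a subgroup $A$ if $A\le K$ and $A\nleq L$. At most one jump of a chain carries a given subgroup, and $L<K$ carries $A(K/L)$. The map is thus injective.

Fix an atom $A$ of $G$ and let $(\mc C_\beta)_{\beta\le\delta}$ build the series. We argue by induction that some jump $L_\beta<K_\beta$ of $\mc C_\beta$ carries $A$. The case $\beta=0$ is clear. At a successor stage, let $K_{\beta+1}$ be the least term of $\mc C_{\beta+1}$ containing $A$ and let $\mc D$ be the set of terms $N$ with $L_\beta\le N<K_{\beta+1}$. The members of $\mc D$ are normal in $K_\beta$ and do not contain $A$. By Proposition~\ref{prop:union}, neither does $L_{\beta+1}:=\ol{\bigcup\mc D}$, so $L_{\beta+1}<K_{\beta+1}$ is the required jump. At a limit $\beta$, the group $K_\beta:=\bigcap_{\gamma<\beta}K_\gamma$ contains $A$ and has each $L_\gamma$ as a normal subgroup. Proposition~\ref{prop:union} shows that $A\nleq\ol{\bigcup_{\gamma<\beta}L_\gamma}$, and Lemma~\ref{lem:jumps} completes the induction.

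Let $L<K$ be the jump of the composition series which carries $A$, and let $\pi:K\to S:=K/L$ be the projection. We have $A\cap L\le A_*$, so the head of $A$ is a quotient of a group which injects continuously into $S$. Hence $S$ is essential. Put $A':=A(K/L)$; it remains to show that $A'=A$.

Let $(M_\beta)$ witness that $A$ is descendant in $K$. If $A'\nleq A$, then for some $\beta$ we have $A'\le M_\beta$ and $A'\nleq M_{\beta+1}$. The group $A'\cap M_{\beta+1}$ is then a proper closed normal subgroup of $A'$, so
\[
[A',M_{\beta+1}]\le A'\cap M_{\beta+1}\le L .
\]
The non-trivial group $\pi(A)$ thus centralizes the dense subgroup $\pi(A')$ of the centerless group $S$, which is absurd. We conclude that $A'\normal A$.

Suppose finally that $A'\neq A$, so that $A'(A\cap L)\le A_*$. If $S$ is connected, then $\pi(A')=S$, and $A=A'(A\cap L)$, a contradiction. Otherwise, take a compact open $V\le S$ and put $A_0:=A\cap\pi\inv(V)$. Since $S=\pi(A')V$, we have $A=A'A_0$. The head of $A$ is therefore a quotient of $A_0/(A\cap L)$, which injects continuously into $V$. The head is then totally disconnected of rank $2$, contradicting that it is essential.
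\end{proof}

\begin{cor}
An \lcsc group has countably many atoms, and each has an open normalizer.
\end{cor}

\begin{proof}
The first claim follows from Proposition~\ref{prop:existence} and Theorem~\ref{thm:JH}. The normalizer of an atom is then closed with countable index, so it is open by the Baire category theorem.
\end{proof}

\subsection{Inessential factors}
We now show that no further simple group can be added to the uniqueness theorem.

\begin{prop}\label{prop:sharp}
Let $S$ be a topologically simple \tdlcsc group of rank $2$. There is a \tdlcsc group with two composition series, one having $S$ as a factor and the other having no factor similar to $S$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:existence}, any \lcsc group which maps onto $S$ has a composition series with $S$ as a factor. If $S$ is finite, take a finitely generated free group which maps onto $S$ and a prime $p$ not dividing $|S|$. Free groups are residually finite $p$-groups, so there is a second composition series with all factors of order $p$.

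Suppose that $S$ is infinite. It suffices to find a \tdlcsc group $G$ which maps onto $S$ and whose open normal subgroups of finite index have trivial intersection. A descending sequence of such subgroups then refines to a composition series with finite factors.

Fix a compact open $U\le S$ and a dense sequence $(s_n)_{n\ge1}$ in $S$. By Proposition~\ref{prop:rank}(8), there are open subgroups $U\ge V_1\ge V_2\ge\cdots$ with trivial intersection such that $V_n\normal\grp{U,s_1,\dots,s_n}$. Form the multiple HNN extension
\[
G:=\grp{U,t_1,t_2,\dots\mid t_nvt_n\inv=s_nvs_n\inv\text{ for }v\in V_n\text{ and }n\ge1}
\]
and topologize it with $U$ as an open subgroup. This is a \tdlcsc group, and it maps onto $S$ via $t_n\mapsto s_n$. Killing $V_m$ and the $t_n$ with $n>m$ gives a discrete quotient $G_m$, which is an HNN extension of the finite group $U/V_m$ with stable letters $t_1,\dots,t_m$. The group $G_m$ is virtually free and hence residually finite. A reduced word involving only $t_1,\dots,t_m$ remains reduced in $G_m$, because $V_m\le V_n$ for $n\le m$. By Britton's lemma, each non-trivial element of $G$ survives in some $G_m$.
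\end{proof}

\section{Examples}

Our examples combine P.~Hall's wreath powers over linear orders \cite{H62} with a topology of the kind used in \cite[Section~9]{RW}. Pinto e Silva \cite{PS} iterates the construction of \cite{RW} finitely many times to obtain stacking type chief factors of rank $\omega^n+1$, and he also builds groups of rank $\omega^\omega+1$. Here the iteration is itself indexed by an arbitrary countable linear order, so that a group can be unchanged by one more step. Related nestings of discrete wreath products appear in \cite{H63} and \cite{Br}.

\subsection{Preliminaries}

\begin{defn}
A \defbold{based group} is a triple $\bD=(D,C,X)$ where $X$ is a countable set with a base point $0$, $D$ is a topologically perfect \tdlcsc group acting faithfully and transitively on $X$ with open stabilizers, and $C$ is a non-trivial compact open subgroup fixing $0$.
\end{defn}

Fix a based group $\bD$ and a non-empty countable linear order $\Lambda$. Let $\Omega:=X^{(\Lambda)}$ be the set of functions $\Lambda\to X$ which equal $0$ at almost all points, based at the zero function. The \defbold{cone} of \defbold{level} $\lambda$ containing $x\in\Omega$ is
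\[
v_\lambda(x):=\{y\in\Omega\mid y(\mu)=x(\mu)\text{ for all }\mu>\lambda\}.
\]
A cone determines its level. The cones $v_\lambda(0)$ are the \defbold{base cones}. A permutation $g$ of $\Omega$ has \defbold{local action} $\sigma(g,v)\in D$ at a cone $v$ of level $\lambda$ if $gv$ is a cone, of level $\mu$ say, and $(gx)(\mu)=\sigma(g,v)x(\lambda)$ for all $x\in v$. Local actions satisfy
\begin{equation}\label{eq:cocycle}
\sigma(gh,v)=\sigma(g,hv)\sigma(h,v).
\end{equation}

Define $W=W_\Lambda(\bD)$ to be the group of permutations of $\Omega$ which permute the cones of each level, have a local action at every cone, and have almost all local actions in $C$. Let $U\le W$ consist of the elements with all local actions in $C$. Each function $p$ from cones to $D$ with almost all values in $C$ gives the local actions of exactly one element of $W$, namely
\[
(gx)(\lambda):=p(v_\lambda(x))\,x(\lambda).
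\]
Indeed, for every sufficiently large finite $\Lambda_0\subseteq\Lambda$, this map acts on $X^{\Lambda_0}\subseteq\Omega$ as an element of a finitely iterated wreath product, so it is a bijection which permutes the cones of each level. For $p$ with values in $C$, the point $gx$ depends continuously on $p$ in the product topology. The group $U$ is thus a compact subgroup of $\Sym(\Omega)$, and it fixes $0$.

A subgroup of $\Sym(\Omega)$ generated by $U$ and countably many elements which commensurate $U$ has a unique \tdlcsc group topology with $U$ as a compact open subgroup. \emph{We always give such groups this topology.}

For $d\in D$ and a cone $v$, let $d_v\in W$ have local action $d$ at $v$ and trivial local action elsewhere. By \eqref{eq:cocycle}, right multiplication by suitable elements $d_v$ removes the local actions outside $C$ one at a time, so $U$ and the $d_v$ generate $W$. The element $d_v$ conjugates the open subgroup
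\[
\{u\in U\mid uv=v\text{ and }\sigma(u,v)\in d\inv Cd\}
\]
into $U$. Hence $W$ commensurates $U$ and is a \tdlcsc group. The $d_v$ form a closed subgroup $D_v\simeq D$ whose support is $v$.

Altering coordinates in increasing order shows that every cone of level $\lambda$ is the image of $v_\lambda(0)$ under a product of elements $d_w$ with $w$ a base cone of level greater than $\lambda$. Such a product $h$ satisfies $hD_vh\inv=D_{hv}$ for $v$ of level $\lambda$, so the $D_v$ of a given level are conjugate. In the same way, $W$ is transitive on $\Omega$.

For an initial segment $\Lambda'\subseteq\Lambda$, the kernel of the action of $W$ on $X^{(\Lambda\setminus\Lambda')}$ consists of the elements whose non-trivial local actions have levels in $\Lambda'$. Those with finitely many non-trivial local actions are dense in the kernel, so the kernel is topologically generated by the $D_v$ with level in $\Lambda'$. We write $W_{<\lambda}$ and $W_{\le\lambda}$ for the evident such kernels. Taking local actions at the cones of level $\lambda$ gives
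\begin{equation}\label{eq:layer}
W_{\le\lambda}/W_{<\lambda}\simeq\bigoplus_{v\text{ of level }\lambda}(D,C).
\end{equation}

The next lemma is the usual double commutator argument.

\begin{lem}\label{lem:displace}
Let $G\ge W$ be a permutation group topologized as above.
\begin{enumerate}[(1)]
\item If a closed $N\le G$ is normalized by $D_v$ and contains $g$ with $gv\cap v=\emptyset$, then $D_v\le N$.
\item For each $\lambda$, a closed normal subgroup of $W$ either lies in $W_{<\lambda}$ or contains $W_{<\lambda}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $a,b\in D_v$, the element $gag\inv$ centralizes $D_v$, so $[a\inv,b]=[[g,a],b]\in N$. Claim (1) follows since $D$ is topologically perfect.

For (2), if $g\in W\setminus W_{<\lambda}$, then $gx$ and $x$ differ at a coordinate at least $\lambda$ for some $x$. The element $g$ thus displaces $v_\mu(x)$ for every $\mu<\lambda$. By (1), a closed normal subgroup containing $g$ contains every $D_v$ of level less than $\lambda$.
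\end{proof}

\subsection{Nested wreath products}
Fix a non-trivial countable perfect group $T$ with a left-invariant linear order; for instance, take the derived subgroup of Thompson's group $F$ \cite{CFP}. Note that $T$ has no least or greatest element.

For a countable linear order $I$, let $\Lambda_I$ be the set of functions $I\to T$ which equal $1$ at almost all points. We order $\Lambda_I$ by comparing two functions at the least index where they differ. Put $\Omega:=X^{(\Lambda_I)}$. For $i\in I$, an \defbold{$i$-interval} is a set $J\subseteq\Lambda_I$ of all functions with a prescribed restriction to the indices less than $i$. Such a set is convex. The group $T$ acts on $J$ by left multiplication in the $i$-th coordinate. Letting it fix the rest of $\Lambda_I$, we obtain an order-preserving action on $\Lambda_I$ and hence an action on $\Omega$.

For $\eta$ a finitely supported $X$-valued function on the points above $J$, let $\Omega_\eta$ be the set of $x\in\Omega$ which extend $\eta$. The \defbold{$i$-shift} $t_{J,\eta}$ acts on $\Omega_\eta$ as $t\in T$ does in the action just defined, and it fixes all other points of $\Omega$. A shift is \defbold{basic} if $\eta=0$. Every shift is conjugate to a basic one by a product of elements $d_v$ with level above $J$.

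A shift permutes the cones, and all its local actions are trivial. If $u\in U$ stabilizes $\Omega_\eta$, then the conjugate of $u$ by $t_{J,\eta}$ preserves levels, so it lies in $U$ by \eqref{eq:cocycle}. Shifts therefore commensurate $U$, and basic shifts normalize $U$.

\begin{defn}
For $F\subseteq I$, let $G_{I,F}(\bD)$ be the group generated by $W_{\Lambda_I}(\bD)$ and the $i$-shifts for $i\in F$. We put $\bG_{I,F}(\bD):=(G_{I,F}(\bD),U,\Omega)$ and omit $F$ when $F=I$. For $I$ a single point, we write $E(\bD):=G_I(\bD)=W_T(\bD)\rtimes T$.
\end{defn}

The group $G_{I,F}(\bD)$ is topologically generated by copies of $D$ and $T$, so $\bG_{I,F}(\bD)$ is again a based group. Each of its elements has a local action at every cone. For $\lambda\in J$, the basic shift $t_{J,0}$ conjugates $D_{v_\lambda(0)}$ to $D_{v_{t\lambda}(0)}$. Changing one coordinate of $\lambda$ at a time, we see that \emph{all the subgroups $D_v$ are conjugate in $G_I(\bD)$.}

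\begin{lem}\label{lem:composition}
If $I=I_1\sqcup I_2$ with $I_1$ an initial segment, then
\[
\bG_{I,F}(\bD)=\bG_{I_1,F\cap I_1}\big(\bG_{I_2,F\cap I_2}(\bD)\big).
\]
\end{lem}

\begin{proof}
The order $\Lambda_I$ is the lexicographic product $\Lambda_{I_1}\times\Lambda_{I_2}$, so $\Omega=Y^{(\Lambda_{I_1})}$ with $Y:=X^{(\Lambda_{I_2})}$. A cone for the left side amounts to a cone $v$ of $Y^{(\Lambda_{I_1})}$ together with a cone $w$ of $Y$. The two compact groups $U$ are hence equal. The elements $d_{(v,w)}$ on the left are the elements $(d_w)_v$ on the right. For $i\in I_2$, the $i$-shifts on the left are the elements $s_v$ with $s$ an $i$-shift of $Y$. For $i\in I_1$, the two sides have the same $i$-shifts. The two groups thus have a common generating set.
\end{proof}

\begin{lem}\label{lem:E}
The open normal subgroup $W:=W_T(\bD)$ of $E(\bD)$ has trivial centralizer and lies in every non-trivial closed normal subgroup. Additionally, $\xi(E(\bD))>2$.
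\end{lem}

\begin{proof}
An element centralizing $W$ stabilizes the support $v$ of each $D_v$. The cones separate the points of $\Omega$, so the element is trivial. A non-trivial closed normal subgroup $N$ therefore meets $W$ non-trivially, and $N\cap W\nleq W_{<l}$ for some $l\in T$. By Lemma~\ref{lem:displace}, $N$ contains some $D_v$. It thus contains all of them, so $W\le N$.

Take non-trivial $c\in C$ and $t\in T$. The conjugates $t^nc_{v_1(0)}t^{-n}=c_{v_{t^n}(0)}$ converge to $1$, so $\grp{U,t}$ has no basis at $1$ of compact open normal subgroups. Proposition~\ref{prop:rank}(8) gives the last claim.
\end{proof}

\begin{lem}\label{lem:upper}
If $\xi(D)<\omega^\omega$, then $\xi(G_I(\bD))\le\omega^\omega+1$ for every countable linear order $I$.
\end{lem}

\begin{proof}
Say that $\xi(D)<\omega^n$ and consider $W=W_\Lambda(\bD)$ for any $\Lambda$. For a finite $\Lambda_0\subseteq\Lambda$, let $O$ be the open subgroup of elements whose local actions lie in $C$ at all levels outside $\Lambda_0$. The subgroups $O\cap W_{<\lambda}$ and $O\cap W_{\le\lambda}$ for $\lambda\in\Lambda_0$ give a finite normal series of $O$. Each factor is either a quotient of a closed subgroup of $U$ or a local direct product as in \eqref{eq:layer}. The latter is an increasing union of open subgroups of the form $D^k\times(\text{compact})$, so it has rank $\xi(D)$. We deduce that $\xi(O)<\omega^n$ and hence that $\xi(W)\le\omega^n+1$.

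The operations $W_\Lambda$ and $E$ thus preserve having rank less than $\omega^\omega$. For finite $F\subseteq I$, Lemma~\ref{lem:composition} obtains $G_{I,F}(\bD)$ from $\bD$ by finitely many of these operations. Finally, $G_I(\bD)$ is the directed union of the open subgroups $G_{I,F}(\bD)$ with $F$ finite.
\end{proof}

To obtain compactly generated examples, we use an embedding trick of B.~H.~Neumann and H.~Neumann \cite{NN}.

\begin{lem}\label{lem:envelope}
If $D$ is compactly generated, then $B:=\bigoplus_\Zb(G_I(\bD),U)$ is an open normal subgroup of a compactly generated \tdlcsc group $\hat G$ which permutes the summands transitively.
\end{lem}

\begin{proof}
The group $\Sigma$ generated by the basic shifts is countable and perfect, and it normalizes $U$. The conjugations described above show that $G_I(\bD)=\grp{U,\Sigma,D_v}$ for any base cone $v$.

Enumerate $\Sigma$ as $s_1,s_2,\dots$ and let $f\in\Sigma^\Zb$ have entry $s_k$ at $2^k$ and trivial entries elsewhere. Let $B$ and $f$ act on $\Omega\times\Zb$ coordinatewise, and let $\tau$ be the unit translation of $\Zb$. Both $f$ and $\tau$ normalize $B$ and $U^\Zb$, so $\hat G:=B\grp{f,\tau}$ is a \tdlcsc group with $B$ open and normal.

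For $j\neq k$, the sets $\{2^a-2^j\mid a\ge1\}$ and $\{2^a-2^k\mid a\ge1\}$ meet only in $0$. The commutator of the corresponding translates of $f$ hence has entry $[s_j,s_k]$ at $0$ and trivial entries elsewhere. As $\Sigma$ is perfect, $\grp{f,\tau}$ contains the copy of $\Sigma$ in every summand. We conclude that $\hat G$ is generated by $U^\Zb$, one copy of $D_v$, $f$, and $\tau$.
\end{proof}

\subsection{A chief factor which reproduces itself}

\begin{thm}\label{thm:counterexample}
There is a compactly generated elementary \tdlcsc group with an open minimal normal subgroup $Q$ such that
\begin{enumerate}[(1)]
\item $Q$ is of stacking type and not of semisimple type, and $\xi(Q)=\omega^\omega+1$;
\item $Q$ has robust chief factors, and each of them is isomorphic to $Q$.
\end{enumerate}
Here minimality is among non-trivial closed normal subgroups.
\end{thm}

\begin{proof}
Let $\bD$ be $\Alt(5)$ acting on five points, with $C=\Alt(4)$. Put $\bG=(G,U,\Omega):=\bG_\Nb(\bD)$. Splitting off the least element of $\Nb$, Lemma~\ref{lem:composition} identifies $G$ with $E(\bG)$. Set
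\[
P:=W_T(\bG)\normal G\quad\text{and}\quad Q:=\bigoplus_\Zb(P,U).
\]
By Lemma~\ref{lem:E}, $G$ and $P$ are centerless, and $P$ is the least non-trivial closed normal subgroup of $G$. We shall use repeatedly that a non-trivial normal subgroup of a local direct product of centerless groups meets some summand non-trivially, as one sees by taking commutators.

The group $Q$ is open and normal in the group $\hat G$ of Lemma~\ref{lem:envelope}. A non-trivial closed normal subgroup of $\hat G$ inside $Q$ meets a summand $P$, so it contains that summand, and hence it contains all summands. Thus $Q$ is minimal. By Lemma~\ref{lem:upper} and Proposition~\ref{prop:rank}, $\xi(Q)\le\omega^\omega+1$, and $\hat G$ is elementary.

\medskip
\emph{The chief factors of $P$.} For $l\in T$, let $W_{<l}$ and $W_{\le l}$ be the kernels in $P=W_T(\bG)$. There are infinitely many cones of level $l$, so \eqref{eq:layer} gives $W_{\le l}/W_{<l}\simeq\bigoplus_\Zb(G,U)$. Let $Q_l$ be the preimage of $\bigoplus_\Zb(P,U)$. This is an open subgroup of $W_{\le l}$, it is normal in $P$ by \eqref{eq:cocycle}, and $Q_l/W_{<l}\simeq Q$.

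Let $N\normal P$ be closed. Lemma~\ref{lem:displace} shows that $N$ is comparable with each $W_{<l}$, and hence also with $W_{\le l}=\bigcap_{m>l}W_{<m}$. If $N\nleq W_{<l}$, then $N/W_{<l}$ meets $\bigoplus_\Zb(G,U)$ non-trivially. It therefore contains the subgroup $P$ of some summand and, by conjugacy, of every summand. That is to say,
\begin{equation}\label{eq:Ql}
N\nleq W_{<l}\quad\text{implies}\quad Q_l\le N .
\end{equation}
In particular, $Q_l/W_{<l}$ is a chief factor of $P$.

We claim that every other chief factor $K/L$ of $P$ is discrete. By comparability, each $W_{<l}$ and each $W_{\le l}$ either lies in $L$ or contains $K$. Suppose that no $l$ satisfies $W_{<l}\le L<K\le W_{\le l}$. For each $l$ outside the initial segment $T':=\{m\mid W_{\le m}\le L\}$, we then have $K\le W_{<l}$. The non-trivial local actions of elements of $K$ thus have levels in $T'$, which forces $K\le L$, a contradiction. Hence $W_{<l}\le L<K\le W_{\le l}$ for some $l$. By \eqref{eq:Ql}, either $K/L=Q_l/W_{<l}$, or $Q_l\le L$ and $K/L$ is discrete.

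\medskip
\emph{Proof of (1).} Taken in one summand, $Q_l/W_{<l}$ is a chief factor of $Q$ isomorphic to $Q$. The group $P$ contains a closed copy of $G=E(\bG)$, so $\xi(Q)>2$ by Lemma~\ref{lem:E}. Applying Corollary~\ref{cor:gap} to the constant sequence, we deduce that $\xi(Q)=\omega^\omega+1$. A non-trivial closed normal subgroup of $Q$ contains the subgroup $W_{<l}$ of some summand for some $l$, and the $W_{<m}$ with $m<l$ are smaller non-trivial normal subgroups. There is thus no topologically simple closed normal subgroup, and Proposition~\ref{prop:blocks}(3) applies.

\medskip
\emph{Proof of (2).} The factors $Q_l/W_{<l}$ are robust by Propositions~\ref{prop:blocks}(2) and~\ref{prop:rank}(8). Conversely, let $K/L$ be a robust chief factor of $Q$ with centralizer $Z$, and note that $K\cap Z=L$. Some summand $P$ does not lie in $Z$; write $Q=P\times Q'$ accordingly. Since $[K,P]\nleq L$, we have $K\cap P\nleq L$. The image of $K\cap P$ is then dense in $K/L$, so $Q'\le Z$ and $Q/Z\simeq P/(P\cap Z)$.

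By Proposition~\ref{prop:blocks}(1) and robustness, the least non-trivial closed normal subgroup of $P/(P\cap Z)$ is a non-discrete chief factor of $P$. Hence $P\cap Z=W_{<l}$ for some $l$. As $K\cap P\nleq Z$, \eqref{eq:Ql} gives $Q_l\le K$. The closed normal subgroup $K\cap(Q_l\times Q')$ therefore properly contains $L$, so it equals $K$. The natural map $K/L\to Q_l/W_{<l}$ is thus a continuous bijection, and we conclude that $K/L\simeq Q$.
\end{proof}

\subsection{An elementary simple group of infinite rank}
Reversing the order of $\Nb$ produces a simple group.

\begin{thm}\label{thm:simple}
Let $I$ be the set of negative integers. For every based group $\bD$, the group $G_I(\bD)$ is topologically simple. If $\xi(D)<\omega^\omega$, then $\xi(G_I(\bD))=\omega^\omega+1$.
\end{thm}

\begin{proof}
Let $N$ be a closed normal subgroup and $g\in N$ non-trivial. For all sufficiently large finite final segments $I_2$ of $I$, we have $g\in G_{I,I_2}(\bD)$. Put $I_1:=I\setminus I_2$ and $\mathbf H:=\bG_{I_2}(\bD)$, with underlying group $H$. Lemma~\ref{lem:composition} gives
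\[
G_{I,I_2}(\bD)=W_{\Lambda_{I_1}}(\mathbf H)\quad\text{and}\quad G_I(\bD)=G_{I_1}(\mathbf H).
\]
In this description, $g$ preserves levels, and the cones separate points because $\Lambda_{I_1}$ has no least element. The element $g$ thus displaces a cone $v$, and $H_v\le N$ by Lemma~\ref{lem:displace}. All the subgroups $H_w$ are conjugate to $H_v$, so $G_{I,I_2}(\bD)\le N$. Letting $I_2$ grow, we obtain $N=G_I(\bD)$.

Taking $I_2$ to be a single point shows that $G_I(\bD)$ contains a closed copy of $E(\bD)$, so its rank exceeds $2$. Corollary~\ref{cor:gap} and Lemma~\ref{lem:upper} now determine the rank.
\end{proof}

\subsection{Atoms of large defect}
We finally take $I$ to be an ordinal.

\begin{thm}\label{thm:defect}
Let $\alpha$ be a countable ordinal and $D$ a non-discrete compactly generated topologically simple \tdlcsc group. There is a compactly generated \tdlcsc group with an atom $A$ of defect at least $\alpha$ such that $D$ is a normal compression of the head of $A$. If a composition series of this group is built in $\delta$ stages, then $\delta+1\ge\alpha$.
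\end{thm}

\begin{proof}
The last claim follows from the first, by Theorem~\ref{thm:JH} and Lemma~\ref{lem:jumps}. The group $D$ is non-elementary and hence essential. Fix a compact open $C\le D$, put $\bD:=(D,C,D/C)$, and form $G:=G_\alpha(\bD)$. By Lemma~\ref{lem:envelope}, $G$ is a closed subnormal subgroup of a compactly generated group, so it suffices to find $A$ in $G$.

For $\beta\le\alpha$, put $\bG^\beta:=\bG_{[\beta,\alpha)}(\bD)$, with underlying group $G^\beta$. Lemma~\ref{lem:composition} gives $G=G_\beta(\bG^\beta)$. Let $J_\beta\subseteq\Lambda_\alpha$ be the set of functions equal to $1$ at all indices less than $\beta$, and let $z_\beta$ be the set of $x\in\Omega$ which vanish above $J_\beta$. The set $z_\beta$ is a base cone for the description $G_\beta(\bG^\beta)$, and $z_\beta=\bigcap_{\gamma<\beta}z_\gamma$ at limits. The local action at $z_\beta$ is a continuous homomorphism $\pi_\beta$ from the stabilizer of $z_\beta$ to $G^\beta$. It restricts to an isomorphism on $H_\beta:=(G^\beta)_{z_\beta}$, and the groups $H_\beta$ decrease with $\beta$. For $\beta<\alpha$, we have $G^\beta=E(\bG^{\beta+1})$, so by Lemma~\ref{lem:E} every non-trivial closed normal subgroup of $H_\beta$ contains $H_{\beta+1}$.

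Define $K_0:=G$, take intersections at limits, and put
\[
K_{\beta+1}:=\{g\in K_\beta\mid\pi_\beta(g)\in W_{\le1}\},\quad\text{where}\quad W_{\le1}\normal W_T(\bG^{\beta+1})\normal G^\beta .
\]
By induction, $K_\beta$ stabilizes $z_\beta$, so the definition makes sense, and $K_\beta$ contains $H_\beta$. The group $K_\alpha$ is descendant, and $\pi_\alpha$ maps it onto $G^\alpha=D$. Proposition~\ref{prop:atom} supplies an atom $A\le K_\alpha$ such that $\pi_\alpha$ induces a normal compression from the head of $A$ to $D$. Fix $g\in A$ and $a\in D/C$ with $\pi_\alpha(g)a\neq a$. Let $x\in\Omega$ take the value $a$ at the unique point $\lambda$ of $J_\alpha$ and vanish elsewhere.

Let $(M_\beta)$ witness that $A$ is descendant, extended constantly if necessary. We argue by induction that $H_\beta\le M_\beta$ for $\beta\le\alpha$. Only the successor step needs proof. For $\beta<\alpha$, choose $\mu\in J_\beta$ with $\mu<\lambda$ and put $w:=v_\mu(x)$. Then $D_w\le H_\beta\le M_\beta$, and the element $g\in M_{\beta+1}$ displaces $w$. Lemma~\ref{lem:displace} gives $D_w\le M_{\beta+1}$. The closed normal subgroup $M_{\beta+1}\cap H_\beta$ of $H_\beta$ is thus non-trivial, so it contains $H_{\beta+1}$, completing the induction.

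For $\beta<\alpha$, the set $J_\beta$ contains points above $\lambda$, so $H_\beta$ does not stabilize $z_\alpha$. Since $A$ does, $M_\beta\neq A$. The defect of $A$ is therefore at least $\alpha$.
\end{proof}

\end{document}
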